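\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Endpoint $L^p$ estimates for Schr\"odinger groups]
{A short proof of the sharp endpoint $L^p$ estimates for Schr\"odinger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a doubling metric measure space of dimension $n$, and let $L\ge0$ be a
self-adjoint operator on $L^2(X)$ whose heat semigroup obeys generalized Gaussian
$(p_0,p_0')$-estimates, $1\le p_0<2$. Chen, Duong, Li and Yan proved that for $p_0<p<p_0'$,
\[
\big\|(I+L)^{-s}e^{itL}f\big\|_p\le C(1+|t|)^s\|f\|_p,\qquad t\in\R,\quad
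s\ge n\big|\tfrac12-\tfrac1p\big|.
\]
We give a short, self-contained proof of this theorem. It consists in applying the scalar
Marcinkiewicz theorem twice to $L^2$ averages over sets of unit size, and then H\"older's
inequality. No Littlewood--Paley theory in $L^p$, spectral multiplier theorem, sharp maximal
function, Calder\'on--Zygmund decomposition, Hardy space or BMO space is used. We also
deduce the endpoint bound for Riesz means without a multiplier theorem.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1. Background.}
Let $\Delta=-\sum_{j=1}^n\partial_{x_j}^2$ on $\R^n$. The free Schr\"odinger equation
\[
i\partial_tv+\Delta v=0,\qquad v|_{t=0}=f,
\]
is solved by $v=e^{it\Delta}f$. For $t\ne0$ and $p\neq2$ the propagator is unbounded on
$L^p(\R^n)$ \cite{H}, so an $L^p$ estimate for $v$ has to lose derivatives. The exact loss
was found by Miyachi \cite{Mi1,Mi2}, after work of Fefferman and Stein \cite{FS}: for
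$1<p<\infty$,
\begin{equation}\label{miyachi}
\big\|(I+\Delta)^{-\sigma}e^{it\Delta}f\big\|_p\le C(1+|t|)^\sigma\|f\|_p,\qquad
\sigma=n\big|\tfrac12-\tfrac1p\big|,
\end{equation}
and neither occurrence of $\sigma$ can be lowered.

Chen, Duong, Li and Yan \cite{CDLY} extended \eqref{miyachi} to self-adjoint operators on
metric measure spaces, assuming only upper bounds for the heat semigroup. Our aim is to show
that their theorem, in its full generality, has an elementary proof.

\medskip
\noindent{\bf 1.2. Assumptions and main results.}
Let $(X,d)$ be a metric space with a Borel measure $\mu$. We assume that the open balls
$B(x,r)$ have finite positive measure $V(x,r)$, and that for some $C,n>0$,
\begin{equation}\label{doubling}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\quad r>0,\quad\lambda\ge1.
\end{equation}
Since $B(x,r)\subset B(y,r+d(x,y))$, this gives
\begin{equation}\label{centres}
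V(x,r)\le C\big(1+d(x,y)/r\big)^nV(y,r).
\end{equation}

Fix $m\ge2$ and $1\le p_0<2$. A prime denotes the conjugate exponent, so that $m'=m/(m-1)$,
and $P_E$ denotes multiplication by the indicator function of $E$. A non-negative
self-adjoint operator $L$ on $L^2(X)$ satisfies the \emph{generalized Gaussian
$(p_0,p_0')$-estimate of order $m$} if there are $C,c>0$ such that for all $x,y\in X$ and
$r>0$,
\begin{equation}\label{GGE}\tag{GGE}
\big\|P_{B(x,r)}e^{-r^mL}P_{B(y,r)}\big\|_{p_0\to p_0'}
\le CV(x,r)^{-(1/p_0-1/p_0')}\,e^{-c(d(x,y)/r)^{m'}}.
\end{equation}
By \eqref{centres} and the triangle inequality, \eqref{GGE} holds with $p_0=1$ whenever the
operators $e^{-uL}$ have kernels $p_u$ with the Gaussian bound
\begin{equation}\label{GE}\tag{GE}
|p_{r^m}(x,y)|\le CV(x,r)^{-1}e^{-c(d(x,y)/r)^{m'}}.
\end{equation}

The theorem to be proved is the following one, \cite[Theorem 1.1]{CDLY}.

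\begin{thm}\label{main}
Assume \eqref{doubling} and \eqref{GGE}. Let $p_0<p<p_0'$ and $\sigma=n|1/2-1/p|$. Then for
all $t\in\R$, $s\ge\sigma$ and $f\in L^2\cap L^p$,
\begin{equation}\label{goal}
\big\|(I+L)^{-s}e^{itL}f\big\|_p\le C(1+|t|)^\sigma\|f\|_p\le C(1+|t|)^s\|f\|_p.
\end{equation}
Here $C$ depends only on $p,p_0,m,n$ and the constants in the two assumptions. In
particular, under \eqref{GE} the estimate holds for every $1<p<\infty$.
\end{thm}

As in \cite{CDLY}, the theorem applies to Sj\"ostrand's Riesz means \cite{Sj},
\[
I_s(t)(L)=s\int_0^1(1-\lambda)^{s-1}e^{-i\lambda tL}\,d\lambda,\qquad s>0,\quad t\ne0.
\]

\begin{thm}\label{riesz}
In the setting of Theorem~\ref{main}, let $s>0$ and $s\ge\sigma$. Then the operators
$I_s(t)(L)$ are bounded on $L^p(X)$, uniformly in $t\neq0$.
\end{thm}

\medskip
\noindent{\bf 1.3. Comments on earlier work and on the method of proof.}
Carron, Coulhon and Ouhabaz \cite{CCO} and Blunck \cite{Bl} treated the range $s>\sigma$ by
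combining $L^p$ bounds for the semigroup at complex times with the formula
\begin{equation}\label{gamma}
(I+L)^{-s}=\frac1{\Gamma(s)}\int_0^\infty u^se^{-u}e^{-uL}\,\frac{du}u,\qquad s>0.
\end{equation}
At $s=\sigma$, even the optimal bound $\|e^{-zL}\|_{p\to p}\le C(|z|/\Re z)^\sigma$ of
\cite{Bl} leaves the divergent integral $\int_0^1du/u$.

In \cite{CDLY} the endpoint is reached through the Littlewood--Paley inequality and a sharp
maximal function, which is split into several parts according to frequency and radius. The
same authors gave a second proof in \cite{CDLY2}. It uses molecular estimates on the Hardy
space $H^1_L$, complex interpolation of the spaces $H^p_L$, and the identification of $H^p_L$
with $L^p$. Under \eqref{GE}, Fan, Hong and Wang \cite{FHW} gave a proof through a BMO
estimate. Weak type bounds at $p=p_0$ were obtained in \cite{CDLSY,F}, and heat kernels with
Poisson type bounds were treated in \cite{CDFLY}. These later papers contain results beyond
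Theorem~\ref{main}, which we do not recover.

Our argument is closest to the one that Jensen and Nakamura \cite{JN} and D'Ancona and Nicola
\cite{DN} used for frequency truncated estimates; see also \cite{BDN}. They pass through the
amalgam norm $\|\A f\|_p$, where $\A f$ is the quadratic mean of $f$ over the cells of a fixed
partition of unit size. Summation over frequencies then costs $\varepsilon$ derivatives. In
\cite[Section 5]{DN} this loss is avoided for propagators that are bounded on modulation
spaces.

We keep the amalgam norm, and share the summation between $f$ and a dual function $g$. Let
$p<2$, $H=I+L$ and $\Phi_u=e^{-uH}-e^{-2uH}$. We prove that
\begin{align}
\Big(\int_0^\infty\big\|u^{\sigma/m}\A(\Phi_uf)\big\|_p^p\,\frac{du}u\Big)^{1/p}
&\le C\|f\|_p,\label{first}\\
\Big(\int_0^\infty\big\|u^{\sigma/m'}\A(e^{-itL}\Phi_ug)\big\|_{p'}^{p'}\,
\frac{du}u\Big)^{1/p'}&\le C(1+|t|)^\sigma\|g\|_{p'}.\label{second}
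\end{align}
The first inequality contains no oscillation, and the second needs only $L^2$ off-diagonal
estimates. Since $H^{-\sigma}$ is a multiple of $\int_0^\infty u^\sigma\Phi_u^2\,du/u$ and
$1/m+1/m'=1$, Theorem~\ref{main} follows from them by H\"older's inequality. Both come from
the Marcinkiewicz theorem after a change of measure.

The ingredients are classical. The change of measure is the device used by Zygmund \cite{Z}
and H\"ormander \cite{H} to prove Paley's inequality, and \eqref{first} is a localized
analogue of Jawerth's embedding \cite{J}. The off-diagonal estimates of Section 2.1 are known
from the work of Blunck and Kunstmann \cite{BK} and Davies \cite{D}, and we include their
proofs. What appears to be new is the reduction of the endpoint estimate to the pair
\eqref{first}--\eqref{second}. Apart from the spectral theorem and Schur's test, the proof of
Theorem~\ref{main} quotes only the Phragm\'en--Lindel\"of principle and the Marcinkiewicz
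theorem.

Section 2 contains the estimates for the semigroup. Theorem~\ref{main} is proved in
Section 3, and Theorem~\ref{riesz} in Section 4.

\medskip
\noindent{\bf List of notations.}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p=L^p(X,\mu)$, $\|\cdot\|_{p\to q}$ is the operator
norm from $L^p$ to $L^q$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$.
\item $d(E,F)$ is the distance between two non-empty sets.
\item $H=I+L$ and $\Phi_u=e^{-uH}-e^{-2uH}$ for $u>0$.
\item Simple functions are understood to vanish outside a set of finite measure.
\item In Sections 2 and 3, the constants $C,c>0$ may change from line to line. They depend
only on the Lebesgue exponents, on $m,n$, and on the constants in \eqref{doubling} and
\eqref{GGE}.
\end{itemize}

\section{Off-diagonal estimates and local averages}

From now on we assume \eqref{doubling} and \eqref{GGE}.

\medskip
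\noindent{\bf 2.1. Off-diagonal estimates.}
Given $r>0$, choose a maximal set $\{x_i\}\subset X$ whose points are at mutual distance at
least $r$. The balls $B(x_i,r/2)$ are disjoint. If $k\ge1$ and $x_i\in B(x,kr)$, then
$B(x_i,r/2)$ lies in $B(x,2kr)$ and has measure at least $ck^{-n}V(x,2kr)$. Hence $B(x,kr)$
contains at most $Ck^n$ of the points $x_i$, and in particular they are countable. Assign
each point of $X$ to the nearest $x_i$, taking the least index in case of a tie. This gives a
Borel partition $\{Q_i\}$ of $X$ with
\[
B(x_i,r/2)\subset Q_i\subset B(x_i,r),
\]
which we call a \emph{partition at scale $r$}. Put $\delta_{ij}=d(x_i,x_j)/r$. The counting
bound shows that $\sup_i\sum_je^{-c\delta_{ij}}$ is finite for each $c>0$, uniformly in $r$.
So by Schur's test,
\begin{equation}\label{schur}
\text{the matrix $(e^{-c\delta_{ij}})$ is bounded on $\ell^q$, $1\le q\le\infty$,
uniformly in $r$.}
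\end{equation}

\begin{lemma}\label{real}
Let $p_0\le q\le2$, $u=r^m>0$ and $f\in L^2\cap L^q$. Then $\|e^{-uL}f\|_q\le C\|f\|_q$, and
for all non-empty Borel sets $E,F$,
\begin{equation}\label{sets}
\|P_Ee^{-uL}P_Ff\|_2\le Ce^{-c(d(E,F)/r)^{m'}}\big\|V(\cdot,r)^{1/2-1/q}P_Ff\big\|_q.
\end{equation}
\end{lemma}

\begin{proof}
Take a partition at scale $r$ and write $V_i=V(x_i,r)$. By \eqref{GGE} and H\"older's
inequality on $Q_i$ and on $Q_j$,
\begin{equation}\label{cells}
\begin{split}
\|P_{Q_i}e^{-uL}P_{Q_j}f\|_2
&\le Ce^{-c\delta_{ij}^{m'}}V_i^{1/2-1/p_0}V_j^{1/p_0-1/q}\|P_{Q_j}f\|_q\\
&\le Ce^{-c\delta_{ij}^{m'}}\max(V_i,V_j)^{1/2-1/q}\|P_{Q_j}f\|_q.
\end{split}
\end{equation}
In the second line we decreased $c$ to absorb a power of $V_i/V_j$, using \eqref{centres}.
Another application of H\"older's inequality on $Q_i$ gives
\[
\|P_{Q_i}e^{-uL}f\|_q\le C\sum_je^{-c\delta_{ij}}\|P_{Q_j}f\|_q,
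\]
and the first assertion follows from \eqref{schur}.

If $Q_i$ meets $E$ and $Q_j$ meets $F$, then $d(E,F)/r\le\delta_{ij}+2$, and so
$(d(E,F)/r)^{m'}+\delta_{ij}\le C(1+\delta_{ij}^{m'})$. Also $V(\cdot,r)\le CV_j$ on $Q_j$.
With $h=V(\cdot,r)^{1/2-1/q}P_Ff$, estimate \eqref{cells} therefore yields
\[
\|P_{Q_i}P_Ee^{-uL}P_Ff\|_2\le Ce^{-c(d(E,F)/r)^{m'}}\sum_je^{-c\delta_{ij}}\|P_{Q_j}h\|_q.
\]
Take the $\ell^2$ norm in $i$, and use \eqref{schur} and the inclusion $\ell^q\subset\ell^2$.
\end{proof}

We pass to complex times by the argument of Davies \cite[Lemma 9]{D}, as is done in
\cite[Section 3]{CDLY2}. The Phragm\'en--Lindel\"of principle \cite[Chapter VI, \S4]{C} is
used in the following form. Let $\Psi$ be holomorphic in an open quadrant, with
$|\Psi(\zeta)|\le e^{\gamma|\zeta|^\alpha}$ for some $\gamma\ge0$ and $0<\alpha<2$. If
$\limsup|\Psi|\le C$ at every finite boundary point, then $|\Psi|\le C$ in the quadrant.

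\begin{lemma}\label{complex}
Let $\Re z>0$ and $r_z=|z|(\Re z)^{-1/m'}$. For all non-empty Borel sets $E,F$,
\[
\|P_Ee^{-zL}P_F\|_{2\to2}\le Ce^{-c(d(E,F)/r_z)^{m'}}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_2=\|g\|_2=1$. The function $\psi(\zeta)=\langle e^{-L/\zeta}P_Ff,P_Eg\rangle$ is
holomorphic and bounded by $1$ on $\Re\zeta>0$. By \eqref{sets} with $q=2$, we have
$|\psi(\zeta)|\le Ce^{-\gamma\zeta^\alpha}$ for $\zeta>0$, where $\gamma=c\,d(E,F)^{m'}$ and
$\alpha=m'-1\in(0,1]$. For $\theta=\arg\zeta\in[0,\pi/2)$, put
\[
\Psi(\zeta)=\psi(\zeta)\exp\big(\gamma e^{i\pi(1-\alpha)/2}\zeta^\alpha\big),
\quad\text{so that}\quad
|\Psi(\zeta)|=|\psi(\zeta)|\,e^{\gamma|\zeta|^\alpha\sin(\alpha(\pi/2-\theta))}.
\]
Then $|\Psi|\le C$ on the positive real axis, and $\limsup|\Psi|\le1$ at each point $iy$ with
$y\ge0$. Hence $|\Psi|\le C$ in the quadrant. By concavity,
$\sin(\alpha(\pi/2-\theta))\ge\alpha\cos\theta$, and thus
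\[
|\psi(\zeta)|\le Ce^{-\alpha\gamma|\zeta|^\alpha\cos\theta}.
\]
The same argument for $\overline{\psi(\bar\zeta)}$ gives this bound in the lower quadrant.
Finally, $|\zeta|^\alpha\cos\theta=r_z^{-m'}$ when $\zeta=1/z$.
\end{proof}

\medskip
\noindent{\bf 2.2. Local averages.}
Fix once and for all a partition $\{Q_i\}$ at scale $1$, and define
\[
\A f(x)=\mu(Q_i)^{-1/2}\|P_{Q_i}f\|_2,\qquad x\in Q_i.
\]
The operator $\A$ is sublinear. Summing over the cells and using the Cauchy--Schwarz
inequality on each of them, we have
\begin{equation}\label{CS}
\|\A f\|_2=\|f\|_2,\qquad|\langle f,g\rangle|\le\int_X\A f\cdot\A g\,d\mu.
\end{equation}

\begin{prop}\label{ends}
Let $\beta=1/p_0-1/2$. For all simple functions $f,g$ and all $t\in\R$,
\begin{align}
\Big\|\sup_{u>0}u^{n\beta/m}\A(\Phi_uf)\Big\|_{p_0}&\le C\|f\|_{p_0},\label{endA}\\
\Big\|\sup_{u>0}u^{n/(2m')}\A(e^{-itL}\Phi_ug)\Big\|_\infty
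&\le C(1+|t|)^{n/2}\|g\|_\infty.\label{endB}
\end{align}
\end{prop}

\begin{proof}
By sublinearity, it suffices to prove both bounds with $e^{-uH}$ in place of $\Phi_u$.

Let $u=r^m$. For $y\in Q_j$ we have $Q_i\subset B(y,2+\delta_{ij})$, so by \eqref{doubling},
\[
\mu(Q_i)\le C(2+\delta_{ij})^n(1+1/r)^nV(y,r).
\]
Put $D=d(Q_i,Q_j)\ge\delta_{ij}-2$. Young's inequality gives $D\le u+(D/r)^{m'}$. We apply
\eqref{sets} with $q=p_0$, where we may assume $c\le1/2$, and obtain
\begin{align*}
\mu(Q_i)^\beta\|P_{Q_i}e^{-uH}P_{Q_j}f\|_2
&\le C(2+\delta_{ij})^{n\beta}(1+1/r)^{n\beta}e^{-u/2}e^{-cD}\|P_{Q_j}f\|_{p_0}\\
&\le Cr^{-n\beta}e^{-c\delta_{ij}/2}\|P_{Q_j}f\|_{p_0}.
\end{align*}
Therefore
\[
\sup_{u>0}u^{n\beta/m}\mu(Q_i)^\beta\|P_{Q_i}e^{-uH}f\|_2
\le C\sum_je^{-c\delta_{ij}/2}\|P_{Q_j}f\|_{p_0}.
\]
The left side is the $L^{p_0}(Q_i)$ norm of $\sup_uu^{n\beta/m}\A(e^{-uH}f)$, a function that
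is constant on $Q_i$. So \eqref{endA} follows from \eqref{schur}.

For \eqref{endB}, write $e^{-itL}e^{-uH}=e^{-u}e^{-zL}$ with $z=u+it$, and let $R=1+r_z$.
Split $X$ into $F_0=B(x_i,2R)$ and the annuli $F_k=B(x_i,(k+2)R)\setminus B(x_i,(k+1)R)$,
$k\ge1$, omitting the empty ones. Since $d(Q_i,F_k)\ge kr_z$, Lemma~\ref{complex} and
\eqref{doubling} give
\[
\|P_{Q_i}e^{-zL}g\|_2\le C\sum_{k\ge0}e^{-ck}V\big(x_i,(k+2)R\big)^{1/2}\|g\|_\infty
\le CR^{n/2}\mu(Q_i)^{1/2}\|g\|_\infty.
\]
This proves \eqref{endB}, because $R\le2(1+u)(1+|t|)u^{-1/m'}$ and $e^{-u}(1+u)^{n/2}\le C$.
\end{proof}

\section{Endpoint $L^p$-Sobolev estimates for Schr\"odinger groups}

We recall the Marcinkiewicz theorem \cite[Chapter V, \S2]{SW}. Suppose that a sublinear map,
taking simple functions on $X$ to measurable functions on a second measure space, is of weak
types $(q_0,q_0)$ and $(q_1,q_1)$ with constants at most $K$. Here $1\le q_0<q_1\le\infty$,
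and weak type $(\infty,\infty)$ means boundedness from $L^\infty$ to $L^\infty$. Then for
$q_0<p<q_1$ the map is of strong type $(p,p)$, with constant at most $C(p,q_0,q_1)K$.

Let $\Omega=X\times(0,\infty)$, with the measure $d\mu(x)\,du/u$. The next lemma is an
abstract form of Paley's inequality.

\begin{lemma}\label{paley}
Let $1\le q\le\infty$, let $p$ lie strictly between $q$ and $2$, and let $w(u)=bu^a$ with
$b>0$ and $a\ne0$. Let $U$ be a sublinear map from simple functions on $X$ to measurable
functions on $\Omega$ such that
\[
\|Uf\|_{L^2(\Omega)}\le K\|f\|_2,\qquad
\Big\|\sup_{u>0}w(u)^{1/q-1/2}|Uf(\cdot,u)|\Big\|_q\le K\|f\|_q.
\]
Then $\|w^{1/p-1/2}Uf\|_{L^p(\Omega)}\le C(p,q,a)K\|f\|_p$.
\end{lemma}

\begin{proof}
Put $Sf=w^{-1/2}Uf$ and $d\nu=w\,d\mu\,du/u$. The first hypothesis says that $S$ is bounded
from $L^2$ to $L^2(\nu)$, and the conclusion says that it is bounded from $L^p$ to
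$L^p(\nu)$. So it suffices to show that $S$ is of weak type $(q,q)$. For $q=\infty$ this is
the second hypothesis. For $q<\infty$, that hypothesis gives $|Sf(x,u)|\le w(u)^{-1/q}G(x)$
with $\|G\|_q\le K\|f\|_q$. Since $dw=aw\,du/u$, we get for every $\lambda>0$
\[
\nu\{|Sf|>\lambda\}\le\int_X\int_{\{u:\,w(u)<(G(x)/\lambda)^q\}}w(u)\,\frac{du}u\,d\mu(x)
=\frac{\|G\|_q^q}{|a|\lambda^q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $p=2$ follows from the spectral theorem. The adjoint of $H^{-s}e^{itL}$ is
$H^{-s}e^{-itL}$, so we may assume that $p_0<p<2$. By \eqref{gamma} and Lemma~\ref{real},
\begin{equation}\label{powers}
\sup_{a\ge0}\|H^{-a}\|_{p\to p}\le C.
\end{equation}
It is therefore enough to treat $s=\sigma=n(1/p-1/2)$.

For $a\ge0$, the number $\kappa_a=\int_0^\infty u^a(e^{-u}-e^{-2u})^2\,du/u$ is finite and
positive. Since $H\ge I$, the spectral theorem gives
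\begin{equation}\label{calderon}
\int_0^\infty u^a\langle\Phi_uf,\Phi_ug\rangle\,\frac{du}u=\kappa_a\langle H^{-a}f,g\rangle,
\qquad f,g\in L^2.
\end{equation}
Consider the sublinear operators
\[
U_1f(x,u)=\A(\Phi_uf)(x),\qquad U_2g(x,u)=\A(e^{-itL}\Phi_ug)(x).
\]
These functions are continuous in $u$ and constant in $x$ on each cell, hence measurable. By
\eqref{CS} and \eqref{calderon} with $a=0$, both operators map $L^2$ to $L^2(\Omega)$ with
norm $\kappa_0^{1/2}$. Proposition~\ref{ends} is exactly the second hypothesis of
Lemma~\ref{paley}, with $K$ independent of $t$, for
\[
(U,q,w)=\big(U_1,\ p_0,\ u^{n/m}\big)\qquad\text{and}\qquad
(U,q,w)=\big(U_2,\ \infty,\ (1+|t|)^nu^{-n/m'}\big).
\]
We apply the lemma to $U_1$ with the exponent $p\in(p_0,2)$, and to $U_2$ with the exponent
$p'\in(2,\infty)$. As $n(1/p'-1/2)=-\sigma$, we obtain for simple $f$ and $g$
\[
\|u^{\sigma/m}U_1f\|_{L^p(\Omega)}\le C\|f\|_p,\qquad
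\|u^{\sigma/m'}U_2g\|_{L^{p'}(\Omega)}\le C(1+|t|)^\sigma\|g\|_{p'}.
\]
These are \eqref{first} and \eqref{second}. Now use \eqref{calderon} with $a=\sigma$ and with
$e^{-itL}g$ in place of $g$, then \eqref{CS}, and then H\"older's inequality on $\Omega$:
\begin{align*}
\kappa_\sigma\big|\langle H^{-\sigma}e^{itL}f,g\rangle\big|
&\le\int_0^\infty\!\!\int_X\big(u^{\sigma/m}U_1f\big)\big(u^{\sigma/m'}U_2g\big)\,
d\mu\,\frac{du}u\\
&\le C(1+|t|)^\sigma\|f\|_p\|g\|_{p'}.
\end{align*}
Taking the supremum over $g$ gives \eqref{goal} for simple $f$, and these are dense in
$L^2\cap L^p$.
\end{proof}

\section{An application to Riesz means}

For $\tau>0$, the operator $\tau L$ on $(X,\tau^{-1/m}d,\mu)$ satisfies \eqref{doubling} and
\eqref{GGE} with unchanged constants. Taking $\tau=|t|$ and applying Theorem~\ref{main} at
time $\pm1$, we obtain the scale invariant estimate of \cite[Theorem 4.1]{CDLY},
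\[
\big\|(I+|t|L)^{-s}e^{itL}\big\|_{p\to p}\le C,\qquad t\ne0,\quad s\ge\sigma.
\]
The same scaling applies to Riesz means. As in \cite{Sj,CDLY}, we separate the oscillating
part of their symbol. The remaining part is estimated directly from the semigroup. Constants
in this section may depend on $s$.

\begin{proof}[Proof of Theorem~\ref{riesz}]
By scaling and by taking adjoints, it suffices to treat $t=1$ and all $p\in(p_0,p_0')$. Write
$I_s(1)(L)=M(L)$, where $M(\xi)=s\int_0^1(1-\lambda)^{s-1}e^{-i\lambda\xi}\,d\lambda$. Let
$W=H^{-1}$. By Lemma~\ref{real}, \eqref{powers} and duality, the operators $e^{-uL}$ and the
non-negative powers of $W$ are uniformly bounded on $L^p$.

Fix an integer $N>s$. The polynomials $y^N$ and $(1-y)^N$ are coprime, so
$I=\pi_1(W)W^N+\pi_2(W)(I-W)^N$ for some polynomials $\pi_1,\pi_2$. The operator $W^NM(L)$ is
bounded on $L^p$ by Theorem~\ref{main}. It remains to bound $(I-W)^NM(L)$.

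For $\xi>0$, Cauchy's theorem lets us replace the path $[0,1]$ by the two rays $\lambda=-iu$
and $\lambda=1-iu$, $u>0$. With $h(u)=(1+iu)^{s-1}$, this gives
\[
M(\xi)=i^s\Gamma(s+1)\xi^{-s}e^{-i\xi}-is\int_0^\infty h(u)e^{-u\xi}\,du.
\]
Multiply by $\xi^N(1+\xi)^{-N}$ and integrate by parts $N$ times. Since $h^{(N)}$ is
integrable, the resulting identity extends to $\xi=0$ by continuity. Hence
\begin{align*}
(I-W)^NM(L)&=i^s\Gamma(s+1)(I-W)^{N-s}H^{-s}e^{-iL}
-is\sum_{k=0}^{N-1}h^{(k)}(0)(I-W)^{N-1-k}W^{k+1}\\
&\quad-is\,W^N\int_0^\infty h^{(N)}(u)e^{-uL}\,du.
\end{align*}
The binomial series of $(1-y)^{N-s}$ has absolutely summable coefficients, so $(I-W)^{N-s}$
is bounded on $L^p$. The first term is then bounded by Theorem~\ref{main}, and the other two
by the bounds for $W$ and $e^{-uL}$.
\end{proof}

\end{document}
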